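\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\jv}{\langle v\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Universality of the BGK model with velocity-dependent collision frequency for gas mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which evolutions the multi-species BGK model can approximate when its collision frequencies are free positive functions of time, position and velocity. A distribution function of finite energy and entropy is a strong limit of smooth solutions if and only if it satisfies the local balances of mass and momentum and the global balance of energy, up to a defect measure, together with the global entropy inequality. In particular, the DiPerna--Lions solutions of the Boltzmann equation are such limits. We also determine the bounded, vacuum-free hydrodynamic limits. Under a uniform bound on the kinetic solutions they are exactly the entropy solutions of the Euler system. Without it the local energy equation is lost, and we construct one autonomous model for which the Euler limit fails before shock formation, although the initial relative entropy tends to zero. \\ \\
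{\bf Keywords: } gas mixture, BGK approximation, velocity-dependent collision frequency, H-Theorem, hydrodynamic limit
\end{abstract}

\section{Introduction}

This paper concerns the BGK model for a mixture of $N\ge1$ species,
\begin{equation}\label{BGK}
\partial_t f_i+v\cdot\nabla_x f_i=\sum_{j=1}^N\nu_{ij}(M_{ij}-f_i),\qquad i=1,\dots,N,
\end{equation}
which was introduced by Haack, Hauck, Klingenberg, Pirner and Warnecke \cite{HHKPW}. The unknown $f_i(t,x,v)$ is the distribution of the particles of mass $m_i$, with $x\in\T^3=\R^3/\mathbb Z^3$ and $v\in\R^3$. The collision frequencies $\nu_{ij}$ are positive and may depend on $v$. Once they are given, the Maxwellians $M_{ij}$ are fixed by two requirements: $M_{ij}$ and $M_{ji}$ share their mean velocity and temperature, and each pair of species conserves its masses, its momentum and its energy.

Velocity-dependent frequencies are meant to bring the BGK model \cite{BGK} closer to the Boltzmann and Landau equations. For a single gas they correct the Prandtl number \cite{BP,Struchtrup}, and several choices are compared numerically in \cite{MS}. These results concern transport coefficients or particular flows. In \cite{HHKPW} the targets are shown to exist and an H-Theorem is proved, and the question of what is gained by the freedom in the frequencies is left open. The H-Theorem and the conservation laws limit what can be gained. One might expect many further limits, since each relaxation term has the sign of $M_{ij}-f_i$, and $M_{ij}$ has only five parameters.

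A related question is which fluid flows arise when the frequencies become large. Under suitable bounds, strong hydrodynamic limits of a kinetic equation with an H-Theorem are entropy solutions of the Euler system \cite{BGL}. Conversely, the Boltzmann equation is known to produce smooth Euler flows \cite{Caflisch}, and recent preprints treat classes of one-dimensional flows with shocks \cite{CKK,Gas}. In several dimensions entropy solutions are far from unique \cite{FKKM}, and one may hope that a kinetic origin excludes some of them. Even for smooth flows, the relative entropy method meets a well-known obstacle, because energy and entropy do not control the cubic heat flux \cite{SR}. For the BGK equation, the recent theorem of Alves \cite{Alves} therefore assumes uniform bounds on the sixth moment and on the macroscopic fields.

We answer both questions for the family \eqref{BGK}, with smooth frequencies $\nu_{ij}(t,x,v)$. There are no further limits: the closure of the set of smooth solutions is described by conservation laws and an entropy inequality alone (Theorem \ref{thm:main}). The model therefore approximates the nonlinear Boltzmann equation for data of any size, and $H$ is essentially the only continuous Lyapunov functional common to all frequencies. The hydrodynamic limits of uniformly bounded solutions are, away from vacuum, exactly the entropy solutions of the Euler system. If only energy and entropy converge, the local balances of these two quantities are replaced by global ones (Theorem \ref{thm:hydro}). Finally, a single model, whose frequencies depend only on the peculiar velocity and on finitely many local moments, already has all these hydrodynamic limits (Theorem \ref{thm:auto}). For this model the Euler limit fails for every smooth flow with non-constant initial temperature. The problem of the heat flux thus cannot be solved from the conservation laws, the H-Theorem and a lower bound on the frequencies alone.

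The main step is to write a dissipative collision term exactly as a sum of finitely many conservative relaxation terms with fixed Maxwellian targets. These terms exchange moments through small sets of velocities, which act as catalysts. Several surrounding ideas come from elsewhere. Subsolutions and fast oscillations are used as in convex integration \cite{DS}, although no iteration is needed. Rapid switching is the relaxation method of control theory \cite{AC}. Catalysts are known to single out the entropy in quantum information theory \cite{Wilming}. The use of an engineered autonomous equation as a barrier to a method of proof follows Tao \cite{Tao}.

Section \ref{sec2} defines the limits and derives the necessary conditions. Section \ref{sec3} constructs frequencies for a given subsolution, and Section \ref{sec4} constructs the subsolutions and proves the main theorem. The hydrodynamic limit is treated in Section \ref{sec5} and the autonomous model in Section \ref{sec6}.

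\section{The structure of the limits}\label{sec2}

\subsection{Regular solutions}

We regard $f=(f_i)$ as a function of $\xi=(i,v)\in\Xi=\{1,\dots,N\}\times\R^3$, so that $\int d\xi$ includes the sum over the species. With $m=m_i$ and $\jv=(1+|v|^2)^{1/2}$, let
\[
a(\xi)=\big(e_i,\,mv,\,\tfrac12m|v|^2\big)\in\R^{N+4},\qquad h(z)=z\ln z-z,\qquad D=\partial_t+v\cdot\nabla_x,
\]
\[
E(f)=\iint\tfrac12m|v|^2f\,d\xi dx,\qquad H(f)=\iint h(f)\,d\xi dx .
\]
We write $L^1_k$ for the space $L^1(\T^3\times\Xi)$ with weight $\jv^k$, and we set $\omega=e^{-\jv}$ and $\|f\|=\sup|f|/\omega$. Recall that $H$ is lower semicontinuous for $L^1$ convergence with bounded energy.

Let $S=\{i,j\}$, where $i=j$ is allowed, and let $\Xi_S=S\times\R^3$. We combine $\nu_{ij},\nu_{ji}$ into one function $\nu_S$ on $\Xi_S$, and $M_{ij},M_{ji}$ into $M_S$. Both are extended by zero. Then \eqref{BGK} reads $Df=\sum_S\nu_S(M_S-f)$. Let $Y_S$ be the span of $a(\Xi_S)$. The targets are defined by the following result.

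\begin{thm}[{\cite[Section 3]{HHKPW}}]\label{thm:target}
Let $\nu_S$ lie between two positive constants on $\Xi_S$. Let $f\ge0$ satisfy $\jv^2f\in L^1(\Xi_S)$ and $f_i\not\equiv0$ for $i\in S$. Then there is a unique $\lambda\in Y_S$ with $\lambda_{N+4}<0$ such that $M_S=\exp(\lambda\cdot a)$ satisfies $\int\nu_S\,a\,(M_S-f)\,d\xi=0$.
\end{thm}

A \emph{regular solution} on $[0,T]$ is a smooth solution of \eqref{BGK}, for some smooth frequencies $\nu_{ij}(t,x,v)$, such that $c\le\nu_{ij}\le C$ and $c\omega\le f\le C\omega$. The positive constants may depend on the solution. Since $\int\nu_S(M_S-f)\ln M_S\,d\xi=0$, a regular solution satisfies
\begin{gather}
\partial_t\int af\,d\xi+\nabla_x\cdot\int v\otimes a\,f\,d\xi=0,\label{loc}\\
\partial_t\int h(f)\,d\xi+\nabla_x\cdot\int v\,h(f)\,d\xi\le0.\label{locH}
\end{gather}

\subsection{Necessary conditions}

A \emph{flow} on $[0,T_*)$, $T_*\le\infty$, is a measurable $f\ge0$ such that $(\jv^2+|\ln f|)f$ is bounded in $L^1$ uniformly in $t$, and $f(t)\to f(0)$ in $L^1$ as $t\to0$.

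\begin{defn}
Let $f^n$ be regular solutions on $[0,T_n]$, where $T_n\to T_*$. A flow $f$ is their limit if
\[
f^n(0)\to f(0)\ \text{in }L^1_2,\qquad H(f^n(0))\to H(f(0)),\qquad f^n\to f\ \text{in }L^1(0,T;L^1)
\]
for all $T<T_*$. It is their entropic limit if moreover $f^n\to f$ in $L^1(0,T;L^1_2)$ and $H(f^n)\to H(f)$ in $L^1(0,T)$ for all $T<T_*$.
\end{defn}

\begin{defn}
A flow is admissible if there is a measurable family $\mathcal R(t)$ of measures on $\T^3$, with values in the positive semidefinite matrices, such that
\begin{equation}\label{adm1}
\begin{gathered}
\partial_t\int f_i\,dv+\nabla_x\cdot\int vf_i\,dv=0,\qquad i=1,\dots,N,\\
\partial_t\int mvf\,d\xi+\nabla_x\cdot\Big(\int mv\otimes vf\,d\xi+\mathcal R\Big)=0
\end{gathered}
\end{equation}
in distributions and, for almost every $t$,
\begin{equation}\label{adm2}
E(f(t))+\tfrac12\tr\mathcal R(t)(\T^3)=E(f(0)),\qquad H(f(t))\le H(f(0)).
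\end{equation}
It is strongly admissible if moreover $\mathcal R=0$ and $H(f(t))$ agrees almost everywhere with a nonincreasing function.
\end{defn}

\begin{lem}\label{lem:nec}
Limits are admissible, and entropic limits are strongly admissible.
\end{lem}

\begin{proof}
By \eqref{loc} and \eqref{locH}, $E(f^n)$ is constant and $H(f^n)$ is nonincreasing. The energy bound implies that the moments of order zero and one converge in $L^1$. Let $\mathcal R$ be a weak-$*$ limit point of $\int mv\otimes v\,(f^n-f)\,d\xi$. It is positive semidefinite by Fatou's lemma, and it gives \eqref{adm1} and the energy identity. The entropy inequality follows from lower semicontinuity. The second assertion is now immediate.
\end{proof}

For the converse it suffices, by a diagonal argument, to work on one interval $[0,T]$ with $T<T_*$.

\section{Existence of the collision frequencies}\label{sec3}

Fix constants $\nu_0>0$ and $\gamma>N\nu_0$. A \emph{profile} is a smooth positive function $g$ on $[0,T]\times\T^3\times\Xi$ which is a constant multiple of $e^{-\gamma t}\omega$ for large $|v|$. It is \emph{conservative} if it satisfies \eqref{loc}. Let $M^0_S[g]$ be the targets for constant frequencies. They do not depend on the value of the constant. Each species belongs to $N$ sets $S$, so the collision term with frequency $\nu_0$ and its dissipation are
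\[
Q^0(g)=\nu_0\sum_SM_S^0[g]-N\nu_0g,\qquad \mathcal D(g)=-\int Q^0(g)\ln g\,d\xi\ge0 .
\]

\begin{defn}
A subsolution is a conservative profile $g$ such that, for all $(t,x)$,
\[
\Sigma(g):=\int\big(Dg-Q^0(g)\big)\ln g\,d\xi=\int Dh(g)\,d\xi+\mathcal D(g)<0 .
\]
\end{defn}

We show that every subsolution is approximated by regular solutions with $\nu_{ij}\ge\nu_0$. To correct moments, we fix functions $\pi_\alpha\in C_c^\infty(\{|v|<1\})$ with $\int v^\beta\pi_\alpha\,dv=\delta_{\alpha\beta}$ for $|\alpha|,|\beta|\le3$. For $j\le3$ we set, species by species,
\[
P_jw=\sum_{|\alpha|\le j}\pi_\alpha\int v^\alpha w\,dv .
\]
Adding $w-P_3w$ to $g$ affects neither \eqref{loc} nor $M^0_S[g]$.

\subsection{A network of target Maxwellians}

Let $\tau>0$, let $L_-\le0\le L_+$ be integers, and let $\Gamma\min_im_i>\tau\max|L_\pm|$. A \emph{node} $k$ consists of a set $S_k$ of species and a function $\psi_k=\lambda_k\cdot a$ on $\Xi_{S_k}$. We use the following nodes:
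\begin{itemize}
\item for each set $\{i\}$, the \emph{levels} $j\tau$ with $L_-\le j\le L_+$, the \emph{drain} $-|v|^2$, and the two \emph{poles} $\Gamma mv_1$ and $\Gamma mv_2$;
\item for each set of two species, the two \emph{bridges} $\pm\Gamma mv_3$.
\end{itemize}
Let
\[
Z=\Big\{A=(A_k)\ \Big|\ A_k\in Y_{S_k},\ \sum_kA_k=0\Big\},\qquad \ell(A)=\sum_k\lambda_k\cdot A_k .
\]
A \emph{link} is a triple $p=(k,l,\xi)$ with $\xi=(i,v)$, $i\in S_k\cap S_l$, $|v|<1$ and
\[
\psi_l(\xi)<\psi_k(\xi)<L_+\tau+1 .
\]
Let $Z_p\in Z$ have the entry $a(\xi)$ at $k$, the entry $-a(\xi)$ at $l$, and zero elsewhere. Then $\ell(Z_p)>0$. The next lemma says that this is the only restriction on the exchange of moments along links.

\begin{lem}\label{lem:cone}
The closed convex cone generated by the $Z_p$ is $\{A\in Z\mid\ell(A)\ge0\}$.
\end{lem}

\begin{proof}
Let the linear form $A\mapsto\sum_k\phi_k\cdot A_k$ be nonnegative on all $Z_p$. By the bipolar theorem, it suffices to show that it equals $c\ell$ on $Z$ for some $c\ge0$. We also write $\phi_k$ for the function $\phi_k\cdot a$.

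Fix $i$, consider only nodes containing $i$, and restrict all functions to this species. Let $k$ be a pole and $l$ another node. There is a point of the open unit ball where $\psi_k=\psi_l\le L_+\tau$ and $\nabla\psi_k\ne\nabla\psi_l$. If $l$ is a level this follows from the choice of $\Gamma$, and otherwise the origin is such a point. Near it we have $(\phi_k-\phi_l)(\psi_k-\psi_l)\ge0$. Hence $\phi_k-\phi_l$ vanishes on an open piece of the plane or sphere $\{\psi_k=\psi_l\}$. Since it is a combination of $1$, $v$ and $|v|^2$, we obtain
\[
\phi_k-\phi_l=c_{kl}(\psi_k-\psi_l),\qquad c_{kl}\ge0 .
\]
Let $k,k'$ be the two poles and $l$ a third node. The functions $\psi_k-\psi_l$ and $\psi_{k'}-\psi_l$ are linearly independent, so summing around the triangle gives $c_{kl}=c_{k'l}=c_{kk'}=:c_i$. Thus $\chi_i=\phi_l-c_i\psi_l$ is the same function for all nodes $l$ containing $i$.

Now let $k,l$ be the two bridges of $\{i,j\}$. The coefficient of $mv_3$ in $\phi_k-\phi_l$ is common to both species, so $c_i=c_j=:c$. The function $\phi_k-c\psi_k$ then shows that $\chi_i$ and $\chi_j$ have the same coefficients of $mv$ and $m|v|^2$. Hence the $\chi_i$ together form a function $\chi\cdot a$ on $\Xi$. For $A\in Z$ we conclude that $\sum\phi_k\cdot A_k=c\ell(A)+\chi\cdot\sum A_k=c\ell(A)$.
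\end{proof}

\begin{lem}\label{lem:coef}
Let $\mathcal K\subset\{A\in Z\mid\ell(A)>0\}$ be compact. There are finitely many links $p=(k_p,l_p,\xi_p)$, with distinct points $\xi_p$, and a neighbourhood $\mathcal U$ of $\mathcal K$ in $Z$ with the following property. If the vectors $Z'_p\in Z$ are close enough to $Z_p$, there are smooth positive functions $\kappa_p$ on $\mathcal U$ such that $A=\sum_p\kappa_p(A)Z'_p$. Moreover, for every node $k$ and every $i\in S_k$, one of these links involves $k$ and has its point in species $i$.
\end{lem}

\begin{proof}
A convex set in $Z$ contains the interior of its closure. By Lemma \ref{lem:cone} and compactness, $\mathcal K$ therefore lies in the interior of the cone generated by finitely many $Z_p$. These span $Z$, and for some $c>0$
\[
\max\Big\{\phi\cdot A,\ \max_p(-\phi\cdot Z_p)\Big\}\ge c|\phi|\qquad\text{for }\phi\in Z,\ A\in\mathcal K .
\]
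Both properties survive small changes of $A$ and $Z_p$. In particular the $\xi_p$ can be made distinct. The function $\phi\mapsto\sum_p\exp(-\phi\cdot Z_p')+\phi\cdot A$ on $Z$ is then coercive and has a positive definite Hessian. Its minimizer $\phi(A)$ is smooth, and we take $\kappa_p=\exp(-\phi(A)\cdot Z'_p)$. The last assertion holds because the $Z_p$ span $Z$, and $Z$ contains a vector with $A_k=a(i,0)$.
\end{proof}

\subsection{Decomposition into relaxation terms}

\begin{lem}\label{lem:dec}
Let $g$ be a subsolution. There are a network as above, Maxwellians $M_k$ on $\Xi_{S_k}$ of the form in Theorem \ref{thm:target} and independent of $(t,x)$, and for small $\rho>0$ profiles $g^\rho$ and functions $\mu_k\ge0$ on $[0,T]\times\T^3\times\Xi_{S_k}$, such that
\begin{equation}\label{dec}
Dg^\rho=Q^0(g^\rho)+\sum_kq_k,\qquad q_k=\mu_k(M_k-g^\rho),\qquad\int aq_k\,d\xi=0 .
\end{equation}
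They have the following properties.
\begin{itemize}
\item[(i)] As $\rho\to0$, $\sup_{t,x}|g^\rho-g|\to0$ for almost every $\xi$. Moreover $c\omega\le g^\rho\le C_0(1+\|g\|)\omega$, where $c>0$ is independent of $\rho$ and $C_0$ is an absolute constant.
\item[(ii)] For fixed $\rho$, each $\mu_k$ is smooth and equals a constant plus $O(e^{-c|v|^2})$, together with its derivatives. Also $|q_k|+|Dq_k|\le C\omega$, and $\mu_k(t,x,i,\cdot)\not\equiv0$ for all $(t,x)$ and $i\in S_k$.
\end{itemize}
\end{lem}

\begin{proof}
{\bf Step 1: A first splitting.} Let $q=Dg-Q^0(g)$, so that $\int aq\,d\xi=0$ and $|q|\le C\omega$. Take $R>1$ so large that, for $|v|\ge R$, we have $g\ge2e^{-|v|^2}$ and
\begin{equation}\label{tail}
q=-(\gamma-N\nu_0)g-\nu_0\sum_SM^0_S[g]<0 .
\end{equation}
Let $0<\tau\le1$ and
\[
M_*=\exp\Big(-\frac{m|v|^2}{(R+1)^2\max_im_i}\Big),\qquad s=\ln\frac g{M_*} .
\]
Choose $L_\pm$ such that $[L_-\tau,L_+\tau]$ is the smallest interval of this form containing $0$ and the $3\tau$-neighbourhood of the range of $s$ on $\{|v|\le R+1\}$. Fix $\Gamma$ and set $M_k=M_*e^{\psi_k}$.

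Let $\chi(v)$ be a cutoff which is $1$ for $|v|\le R$ and $0$ for $|v|\ge R+1$. Let $\varphi\in C_c^\infty(-1,1)$ be nonnegative with $\sum_{j\in\mathbb Z}\varphi(\cdot-j)=1$, and put $\varphi_j=\varphi(s/\tau-j)$. For a smooth $w$ which is negative for $|v|\ge R$, the functions
\[
w_+=\chi\sqrt{w^2+\omega^2},\qquad w_-=w_+-w
\]
are smooth and nonnegative, and
\[
w=\sum_j\varphi_jw_+-\sum_j\chi\varphi_jw_--(1-\chi)w_- .
\]
Species by species, we assign the piece $\varphi_jw_+$ to the level $(j+2)\tau$, the piece $-\chi\varphi_jw_-$ to the level $(j-2)\tau$, and the last piece to the drain. A piece assigned to $k$ has the sign of $M_k-g$, and $|M_k-g|\ge c\omega$ on its support. Let $F_k[w]$ be the sum of the pieces assigned to $k$.

Set $A_k=\int aF_k[q]\,d\xi$, so that $A(t,x)\in Z$. We have $\int qs\,d\xi=\Sigma(g)$, because $\ln M_*$ is a combination of the components of $a$. Hence
\[
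\ell(A)-\Sigma(g)=\sum_k\int(\psi_k-s)F_k[q]\,d\xi\le C\tau+C\int_{|v|\ge R}\jv^2\omega\,dv,
\]
with $C$ independent of $R$ and $\tau$. We fix $R$ large and $\tau$ small, so that $\ell(A)<0$ for all $(t,x)$. Then we apply Lemma \ref{lem:coef} to the range of $-A$.

{\bf Step 2: Catalysts.} Write $\xi_p=(i_p,v_p)$ and choose numbers $c_p$ with $M_{l_p}(\xi_p)<c_p<M_{k_p}(\xi_p)$. Let $\zeta_p^\rho$ be a cutoff on species $i_p$ which is $1$ for $|v-v_p|\le\rho$ and $0$ for $|v-v_p|\ge2\rho$. Define
\[
w^\rho=\sum_p\zeta^\rho_p\,(c_p-g),\qquad g^\rho=g+w^\rho-P_3w^\rho .
\]
The last term is $O(\rho^3)$ with all its derivatives, and $c_p\le e^{L_+\tau+1}\le e^6(1+\|g\|)$. This proves (i). The function
\[
q^\rho=Dg^\rho-Q^0(g^\rho)=q+(D+N\nu_0)(g^\rho-g)
\]
satisfies $\int aq^\rho d\xi=0$ and equals $q$ for $|v|\ge1$. Since $D$ does not differentiate the cutoffs, $q^\rho$ is bounded uniformly in $\rho$, and $\sup_{t,x}|q^\rho-q|\to0$ for almost every $\xi$. We split it as
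\[
q^\rho=\Big(1-\sum_p\zeta_p^{2\rho}\Big)\sum_kF_k[q^\rho]+\sum_p\zeta_p^{2\rho}q^\rho_+-\sum_p\zeta_p^{2\rho}q^\rho_- .
\]
The pieces in the first term keep their nodes. Among the nodes containing $i_p$, we assign $\zeta_p^{2\rho}q_+^\rho$ to one with the largest value $M_k(\xi_p)$, and $-\zeta_p^{2\rho}q_-^\rho$ to one with the smallest. Both $c_p$ and $g(t,x,\xi_p)$ lie strictly between these two values. So for small $\rho$, every piece assigned to $k$ has the sign of $M_k-g^\rho$, and $|M_k-g^\rho|\ge c\omega$ on its support. Let $A_k^\rho$ be the sum of the $a$-moments of these pieces. Then $A^\rho\in Z$, and $A^\rho\to A$ uniformly.

{\bf Step 3: Balancing the nodes.} Let $b_p$ be a smooth probability density on species $i_p$, supported in $|v-v_p|<\rho$. Define $Z_p'$ like $Z_p$, with $\int ab_p\,d\xi$ in place of $a(\xi_p)$. For small $\rho$, Lemma \ref{lem:coef} gives smooth $\kappa_p(t,x)>0$ with $A^\rho+\sum_p\kappa_pZ_p'=0$. We assign a further piece $\kappa_pb_p$ to $k_p$, and $-\kappa_pb_p$ to $l_p$. They cancel each other. They have the required signs, since $M_{l_p}<g^\rho<M_{k_p}$ on their support.

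Let $q_k$ be the sum of all pieces assigned to $k$, and let $\mu_k$ be the sum of their quotients by $M_k-g^\rho$. Each quotient is smooth and nonnegative, and \eqref{dec} holds. For large $|v|$ only the drains contribute, with $q_k=q$. Thus (ii) follows from \eqref{tail} and the last assertion of Lemma \ref{lem:coef}.
\end{proof}

\subsection{Switching between the targets}

The model has only one target for each set $S$, so we use the terms in \eqref{dec} one after another. Fix $\rho$. For $\alpha\ge0$ and given $(t,x)$, let $Q_{k,\alpha}(f)$ be the relaxation term on $\Xi_{S_k}$ with frequency $\nu_0+\alpha\mu_k$ and with the target of Theorem \ref{thm:target}.

\begin{lem}\label{lem:lip}
There are $r,C>0$, independent of $\alpha$, $t$ and $x$, such that
\[
\|Q_{k,\alpha}(g^\rho)-\alpha q_k\|\le C,\qquad\|Q_{k,\alpha}(f)-Q_{k,\alpha}(f')\|\le C(1+\alpha)\|f-f'\|
\]
whenever $\|f-g^\rho\|\le r$ and $\|f'-g^\rho\|\le r$.
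\end{lem}

\begin{proof}
The frequency is $(1+\alpha)w_\vartheta$, where $\vartheta=1/(1+\alpha)$ and $w_\vartheta=\vartheta\nu_0+(1-\vartheta)\mu_k$. The target $M=e^{\lambda\cdot a}$ is thus determined by
\begin{equation}\label{ift}
\int_{\Xi_{S_k}}w_\vartheta\,a\,(e^{\lambda\cdot a}-g^\rho)\,d\xi=z,\qquad z=\int_{\Xi_{S_k}}w_\vartheta\,a\,(f-g^\rho)\,d\xi .
\end{equation}
By Lemma \ref{lem:dec}(ii), the Jacobian in $\lambda$ is positive definite on $Y_{S_k}$ for all $\vartheta\in[0,1]$, so solutions with $\lambda_{N+4}<0$ are unique. For $z=0$ a solution exists. It is given by Theorem \ref{thm:target} if $\vartheta>0$, and it is $M_k$ if $\vartheta=0$. By compactness and the implicit function theorem, $\lambda$ is a smooth function of $(t,x,\vartheta,z)$ for $\vartheta\in[0,1]$ and small $|z|$, with values in a compact subset of $\{\lambda_{N+4}<0\}$. This gives the second estimate. For $f=g^\rho$ it gives $\|M-M_k\|\le C\vartheta$. The first estimate follows, since $Q_{k,\alpha}(g^\rho)-\alpha q_k=\nu_0(M-g^\rho)+\alpha\mu_k(M-M_k)$.
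\end{proof}

\begin{thm}\label{thm:real}
Let $g$ be a subsolution. There are regular solutions $f^n$ on $[0,T]$, with $\nu^n_{ij}\ge\nu_0$ and $\|f^n\|\le2C_0(1+\|g\|)$, such that
\[
\sup_{t,x}\big(|f^n-g|+|h(f^n)-h(g)|\big)\to0
\]
in $L^1(\Xi)$ with every polynomial weight.
\end{thm}

\begin{proof}
By Lemma \ref{lem:dec}(i), it suffices to achieve $\|f^n-g^\rho\|\to0$ for fixed $\rho$. Given $n$, choose smooth functions $\alpha_k(t)\ge0$ with period $1/n$ and mean $1$, whose supports are disjoint and together cover at most the fraction $1/n$ of a period. Set
\begin{equation}\label{freq}
\nu_S=\nu_0+\sum_{k:\,S_k=S}\alpha_k(t)\mu_k ,
\end{equation}
and let $Q(f)$ be the resulting right-hand side of \eqref{BGK}. By Lemma \ref{lem:lip}, $Q$ is Lipschitz on $\{\|f-g^\rho\|\le r\}$ with constant $\Lambda(t)=C(1+\sum_k\alpha_k)$. The integral $\Lambda_0=\int_0^T\Lambda\,dt$ is bounded independently of $n$. The same lemma and \eqref{dec} give
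\[
Q(g^\rho)-Dg^\rho=\sum_k(\alpha_k-1)q_k+O(\omega)\,\mathbf 1_{\{\sum\alpha_k>0\}} .
\]
We integrate this along a characteristic. Since $|\int_0^t(\alpha_k-1)|\le1/n$ and $|q_k|+|Dq_k|\le C\omega$, an integration by parts bounds the result by $C\omega/n$.

Now apply Picard iteration along the characteristics, with initial value $g^\rho(0)$ and first iterate $g^\rho$. The successive differences have norms at most $Cn^{-1}\Lambda_0^j/j!$. For large $n$ the iterates stay within $r/2$ of $g^\rho$, and they converge to a solution with $\|f^n-g^\rho\|\le C/n$.

Finally, $Q$ is a linear loss term plus a smooth function of $(t,x,\xi)$ and of finitely many moments. Difference quotients and Gronwall's lemma give inductively $\|\partial_x^\beta f^n\|<\infty$ for all $\beta$. Smoothness in $t$ and $v$ then follows from the equation and Duhamel's formula.
\end{proof}

\section{Universality of the model}\label{sec4}

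It remains to approximate admissible flows by subsolutions. We first restore the local conservation laws and then the local entropy inequality.

\subsection{Conservation properties}

\begin{lem}\label{lem:smooth}
Let $f$ be admissible, and let $\mathcal H$ be nonincreasing with $H(f(t))\le\mathcal H(t)\le H(f(0))$ almost everywhere. For every $\gamma>0$ there are conservative profiles $g_\delta$ and smooth nonincreasing functions $\mathcal H_\delta>H(g_\delta)$ such that, as $\delta\to0$,
\begin{gather*}
g_\delta(0)\to f(0)\ \text{in }L^1_2,\qquad g_\delta\to f\ \text{in }L^1(0,T;L^1),\\
\mathcal H_\delta(0)\to H(f(0)),\qquad\mathcal H_\delta\to\mathcal H\ \text{in }L^1(0,T).
\end{gather*}
If $\mathcal R=0$, then $g_\delta\to f$ in $L^1(0,T;L^1_2)$. If moreover $f\in L^1_{\rm loc}([0,T_*);L^1_k)$ for some $k\ge3$ and \eqref{loc} holds, the convergence can be obtained in $L^1(0,T;L^1_k)$.
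\end{lem}

\begin{proof}
{\bf Step 1: Smoothing in $(t,x)$.} A superscript $\delta$ denotes the average over the translations $(t,x)\mapsto(t+s,x+y)$ against a smooth probability density supported in $0<s<\delta$, $|y|<\delta$. Then $f^\delta$ is a smooth function of $(t,x)$ with values in $L^1_2(\Xi)$. The pair $(f^\delta,\mathcal R^\delta)$ satisfies \eqref{adm1} and has total energy $E(f(0))$. By Jensen's inequality, $H(f^\delta)\le\mathcal H^\delta$.

We have $f^\delta(0)\to f(0)$ in $L^1$ and $E(f^\delta(0))\le E(f(0))$. By the lemmas of Fatou and Scheff\'e, the convergence holds in $L^1_2$, and $\int\tr\mathcal R^\delta(0)\,dx\to0$. Lower semicontinuity gives $\mathcal H^\delta(0)\to H(f(0))$.

{\bf Step 2: Smoothing in $v$.} Let $\chi$ be a cutoff which is $1$ for $|v|\le1$ and $0$ for $|v|\ge2$. Set
\[
F=\chi+ce^{-\gamma t}(\omega-P_3\omega),
\]
where $c>0$ is so small that $c|P_3\omega|\le1/2$. Then $0<F\le C\omega$, we have $F\ge1/2$ on the unit ball, and the moments of $F$ up to order three are constant. Let $\tilde f$ be the mollification in $v$, at scale $1/R$, of $\mathbf 1_{|v|\le R}f^\delta$. As $R\to\infty$, $\tilde f\to f^\delta$ in $L^1_2(\Xi)$ uniformly in $(t,x)$. Take $R$ so large that this distance is at most $\delta$ and $|P_2(f^\delta-\tilde f)|\le\delta/4$. Then
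\[
g'=\tilde f+P_2(f^\delta-\tilde f)+\delta F
\]
is a profile. Its moments up to order two differ from those of $f^\delta$ by constants.

The truncation raises $H$ by $o(1)$ at most, because $h(z)\ge-\jv z-\omega$, and the mollification does not raise it. Moreover $w=g'-\tilde f$ satisfies $0<w\le C\delta\omega$, and convexity gives
\[
h(\tilde f+w)\le h(\tilde f)-\tilde f\ln(1-\delta)+\delta h(w/\delta).
\]
Hence $H(g')\le\mathcal H^\delta+o(1)$, uniformly in $t$.

{\bf Step 3: Fast particles.} Let $\Pi=\mathcal R^\delta+\delta I$. The function $e=\frac12\int m|v|^2g'd\xi+\frac12\tr\Pi$ has a constant integral over $\T^3$. So there is a smooth vector field $W(t,x)$ with
\[
\partial_te+\nabla_x\cdot\Big(\int\tfrac12m|v|^2v\,g'\,d\xi+W\Big)=0 .
\]
Let $\phi\ge0$ be a radial test function with $\phi(0)>0$ and $m_1\int v\otimes v\,\phi\,dv=I$. Put $G(t,x,v)=(\det\Pi)^{-1/2}\phi(\Pi^{-1/2}v)$. Let $\phi_1$ be a radial test function, supported in a ball on which $G$ has a positive lower bound, with $\frac12m_1\int|v|^2v\otimes v\,\phi_1\,dv=I$. On species $1$ define
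\[
c_V=V^{-5}G(t,x,v/V)+V^{-6}\,(W\cdot v/V)\,\phi_1(v/V).
\]
For large $V$ we have $0\le c_V\le1$. By scaling and parity, $c_V$ has momentum flux $\Pi$, energy density $\frac12\tr\Pi$ and energy flux $W$. Its moments of order zero and one are $O(V^{-2})$. Thus for large $V$,
\[
g_\delta=g'+c_V-P_1c_V
\]
is a conservative profile with $g_\delta\ge\tilde f$. Since $h(g_\delta)-h(g')\le(g_\delta-g')\ln g_\delta$, we have $H(g_\delta)\le H(g')+O(V^{-2})$. Also
\[
\int|g_\delta-g'|\,d\xi=O(V^{-2}),\qquad\int|v|^2|g_\delta-g'|\,d\xi\le C\tr\Pi+O(V^{-2}).
\]
We take $V=V(\delta)$ large and let $\mathcal H_\delta$ be $\mathcal H^\delta$ plus a suitable constant tending to zero.

For the last assertion, we use $P_3$ and $L^1_k$ in place of $P_2$ and $L^1_2$ in Step 2. Then $g'$ is already conservative, and we take $g_\delta=g'$.
\end{proof}

\subsection{Entropy dissipation}

Oscillations in $v$ are invisible to the moments, but they store and transport entropy.

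\begin{lem}\label{lem:osc}
Let $g$ be a conservative profile and $V\ge2$. Let $\eta(t,x)>0$ and $J(t,x)\in\R^3$ be smooth, with $3|J|<V\eta$. Let $K\ge1$ be an upper bound for all $M^0_S[g]/g$ on the shell $\Omega_V=\{V-1\le|v|\le V+1\}$. Then there are conservative profiles $g_r$ such that, as $r\to0$, uniformly in $(t,x)$ and for every $k$,
\begin{align}
\Sigma(g_r)&\le\Sigma(g)+\partial_t\eta+\nabla_x\cdot J+3NK\nu_0\,\eta+o(1),\label{osc1}\\
\int h(g_r)\,d\xi&=\int h(g)\,d\xi+\eta+o(1),\label{osc2}\\
\int\jv^k|g_r-g|\,d\xi&\le\Big(2\eta\int_{\Omega_V}\jv^{2k}g\,d\xi\Big)^{1/2}+o(1).\label{osc3}
\end{align}
Moreover $\|g_r\|\le C\|g\|$, where $C$ depends only on an upper bound for $\eta/g$ on $\Omega_V$.
\end{lem}

\begin{proof}
A bar denotes the mean over $s\in[0,2\pi]$. Let
\[
\Theta_\beta(s)=\frac12+\frac12\,\frac{e^{\beta\cos s}}{\overline{e^{\beta\cos}}},\qquad\mathcal E(\beta)=\overline{\Theta_\beta\ln\Theta_\beta}.
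\]
The function $\mathcal E$ is smooth and even, $\mathcal E(\beta)\sim\beta^2/16$ at $0$, and $\mathcal E\to\infty$ at infinity. For $\beta>0$ we have $\mathcal E'>0$. Indeed, $2\mathcal E'$ is the covariance, for the weight $e^{\beta\cos s}$, of $\cos s$ and of $\ln\Theta_\beta$, which is an increasing function of $\cos s$. Hence $\operatorname{sgn}(\beta)\sqrt{\mathcal E(\beta)}$ is a diffeomorphism of $\R$.

Let $\zeta\ge0$ be an even test function in the unit ball with $\int\zeta^2dv=1$. On species $1$ set
\[
b=\sum_{j=1}^3\sum_\pm\Big(\frac\eta6\pm\frac{J_j}{2V}\Big)\zeta^2(v\mp Ve_j).
\]
Then $\int b\,dv=\eta$ and $\int vb\,dv=J$. The coefficients are positive and the supports are disjoint, so $\sqrt b$ is smooth. Therefore $g\,\mathcal E(\beta)=b$ defines a smooth function $\beta(t,x,\xi)\ge0$ supported in $\Omega_V$. We put
\[
w_r=g\,\big(\Theta_\beta(v_1/r)-1\big),\qquad g_r=g+w_r-P_3w_r .
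\]
As $r\to0$, velocity integrals converge uniformly in $(t,x)$ to their means over the phase. The same holds after differentiation in $(t,x)$, which does not act on the phase. In particular $P_3w_r\to0$ in $C^1$, and the bound on $\|g_r\|$ follows.

The identity $\overline{h(g\Theta_\beta)}=h(g)+b$ gives \eqref{osc2} and
\[
\int Dh(g_r)\,d\xi\to\int Dh(g)\,d\xi+\partial_t\eta+\nabla_x\cdot J .
\]
Since the targets are unchanged,
\[
\mathcal D(g_r)\to\mathcal D(g)+N\nu_0\eta-\nu_0\sum_{S\ni1}\int M^0_S[g]\,\overline{\ln\Theta_\beta}\,d\xi .
\]
For $z\ge1/2$, a comparison of second derivatives shows that $z-1-\ln z\le2(z\ln z-z+1)$. Thus $-\overline{\ln\Theta_\beta}\le2b/g$, which proves \eqref{osc1}. Finally, \eqref{osc3} follows from Pinsker's inequality $\overline{|\Theta_\beta-1|}\le\sqrt{2\mathcal E(\beta)}$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The closure of the set of solutions}

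\begin{thm}[Universality]\label{thm:main}
A flow is a limit of regular solutions of \eqref{BGK} if and only if it is admissible. It is an entropic limit if and only if it is strongly admissible. If a strongly admissible flow lies in $L^1_{\rm loc}([0,T_*);L^1_k)$ for some $k\ge3$ and satisfies \eqref{loc}, the convergence can also be obtained in this space.
\end{thm}

\begin{proof}
Necessity is Lemma \ref{lem:nec}. For sufficiency, take $\mathcal H=H(f)$ in the strongly admissible case and $\mathcal H\equiv H(f(0))$ otherwise. Let $g=g_\delta$ be given by Lemma \ref{lem:smooth}. For any $\nu_0<\gamma/N$, define the following functions of $t$:
\begin{gather*}
\eta_0=\mathcal H_\delta-H(g)>0,\qquad X=\int\mathcal D(g)\,dx+3N\nu_0\eta_0+\delta,\\
\eta_1(t)=\int_t^Te^{3N\nu_0(s-t)}X(s)\,ds .
\end{gather*}
Let $\eta=\eta_0+\eta_1$, and let $J$ be a smooth solution of $\nabla_x\cdot J=\int\Sigma(g)\,dx-\Sigma(g)$. For large $V$ we have $3|J|<V\eta$, the square root in \eqref{osc3} is below $\delta$, and we may take $K=1$, since $g$ decays more slowly than a Gaussian. The right-hand side of \eqref{osc1} is then
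\[
\frac d{dt}H(g)+\int\mathcal D(g)\,dx+\eta'+3N\nu_0\eta+o(1)=\mathcal H_\delta'-\delta+o(1).
\]
So $g_r$ is a subsolution for small $r$. By \eqref{osc2}, $H(g_r)=\mathcal H_\delta+\eta_1+o(1)$. Theorem \ref{thm:real} and a diagonal argument now give all the assertions, provided that
\begin{equation}\label{budget}
\sup_t\eta_1\le e^{3N\nu_0T}\int_0^TX\,dt\to0\qquad\text{as }\delta\to0 .
\end{equation}
To achieve this we fix $\gamma=N+1$. The profile $g_\delta$ does not depend on $\nu_0$, and $\mathcal D(g)$ is proportional to $\nu_0$. We can therefore choose $\nu_0=\nu_0(\delta)\le1$ so small that $X\le2\delta$.
\end{proof}

For one species on $\T^3$, a cutoff kernel such as that of hard spheres, and any datum of finite mass, energy and entropy, DiPerna and Lions \cite{DL,DL2} construct a renormalized solution of the Boltzmann equation. It belongs to $C([0,\infty);L^1)$ and satisfies the entropy inequality. Lions and Masmoudi \cite{LM} show that the solutions so constructed satisfy \eqref{adm1} and the energy identity in \eqref{adm2}. They are thus admissible flows, and we obtain the following.

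\begin{corollary}
Each of these solutions of the Boltzmann equation is a limit of regular solutions of the BGK model.
\end{corollary}

In the same way, the last part of Theorem \ref{thm:main} applies to rapidly decaying classical solutions of the multi-species Boltzmann and Landau equations, since they satisfy \eqref{loc} and \eqref{locH}. For these, the stress and the heat flux converge as well.

The uniqueness of $H$ was studied by McKean \cite{McKean} for Kac's model and by Vedenyapin \cite{Ved} for the Boltzmann equation. The next statement concerns the whole family \eqref{BGK}, and it assumes no integral or local form of the functional. Let $\mathcal X$ be the set of states $f(x,\xi)\ge0$ with $(\jv^2+|\ln f|)f\in L^1$, with the distance $\|f-g\|_{L^1_2}+|H(f)-H(g)|$.

\begin{corollary}[Uniqueness of the H-functional]
Let $\mathcal L:\mathcal X\to\R$ be continuous and nonincreasing along all regular solutions. Then $\mathcal L(f)$ is a function of $\iint af\,d\xi dx$ and $H(f)$, and it is nondecreasing in $H(f)$.
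\end{corollary}

\begin{proof}
Let $f,g\in\mathcal X$ have the same conserved quantities, with $H(g)\le H(f)$. We must show that $\mathcal L(g)\le\mathcal L(f)$. Unless $f=g$, we may assume $H(g)<H(f)$, by moving $g$ slightly towards its global equilibrium. By continuity we may also convolve $f$ and $g$ in $v$ with the same narrow, even Schwartz probability density whose Fourier transform has compact support. The conserved quantities remain equal.

Under free transport, the spatial Fourier mode $k$ of a velocity moment involves only the Fourier transform of the datum near $(k,tk)$. So for both states the densities and the momentum are constant in $x$ when $|t|\ge T_1$, for some $T_1$. Consider the flow which equals $f(x-tv,\xi)$ for $t<T_1$ and $g(x-(t-2T_1)v,\xi)$ for $t\ge T_1$. It is strongly admissible, and hence an entropic limit. A subsequence converges in $\mathcal X$ at $t=0$ and at almost every $t$. Thus $\mathcal L\le\mathcal L(f)$ along this flow at almost every time, and we let $t\to2T_1$.
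\end{proof}

\section{The hydrodynamic limit}\label{sec5}

A \emph{fluid flow} is a flow of local Maxwellians
\[
f_i=\rho_i\Big(\frac{m_i}{2\pi\theta}\Big)^{3/2}\exp\Big(-\frac{m_i|v-u|^2}{2\theta}\Big)
\]
for which $\rho_i$, $1/\rho_i$, $\theta$, $1/\theta$ and $u$ are bounded measurable functions of $(t,x)$. For a fluid flow, \eqref{loc} is the Euler system of the mixture. It is an \emph{entropy solution} if \eqref{loc} and \eqref{locH} hold in distributions. A \emph{hydrodynamic limit} is an entropic limit of regular solutions with $\inf\nu^n_{ij}\to\infty$ for all $i,j$.

\begin{lem}\label{lem:fluid}
Let $f$ be a strongly admissible fluid flow, let $\nu_0>0$ and $\gamma=N\nu_0+1$. The profiles of Lemma \ref{lem:smooth} can be chosen such that
\[
|\ln g_\delta|\le C\jv^2,\qquad M^0_S[g_\delta]\le C\omega,\qquad\mathcal D(g_\delta)\le C\nu_0,
\]
where $C$ depends only on the masses and the bounds for $f$. As $\delta\to0$, $\mathcal D(g_\delta)\to0$ in $L^1((0,T)\times\T^3)$, and $H(g_\delta)\to H(f)$ both in $L^1(0,T)$ and at $t=0$.
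\end{lem}

\begin{proof}
The function $f^\delta$ lies between two fixed Gaussians. Hence $g_\delta\le C$, and $g_\delta\ge\tilde f\ge ce^{-C|v|^2}$ for $|v|\le R-1$. For $|v|\ge R-1$ we have $g_\delta\ge\delta F\ge e^{-|v|^2}$ if $R$ is large. This proves the first bound. The energy density of $g_\delta$ is bounded too. So the parameters of $M^0_S[g_\delta]$ stay in a compact set, and $M^0_S[g_\delta]\to M^0_S[f]=f$ on $\Xi_S$, in $L^1(0,T;L^1_2)$. The remaining claims follow from
\[
\mathcal D(g_\delta)\le C\nu_0\sum_S\int_{\Xi_S}\jv^2\big|g_\delta-M^0_S[g_\delta]\big|\,d\xi,\qquad|h(g_\delta)-h(f)|\le C\jv^2|g_\delta-f| .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:hydro}
Let $f$ be a fluid flow.
\begin{itemize}
\item[(a)] It is a hydrodynamic limit if and only if it is strongly admissible. That is, it solves the mass and momentum equations of the Euler system, its total energy is constant, and $H(f)$ is nonincreasing, up to a null set of times.
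\item[(b)] It is a hydrodynamic limit of solutions with $\sup_n\|f^n\|<\infty$ if and only if it is an entropy solution of the Euler system.
\end{itemize}
\end{thm}

\begin{proof}
Necessity follows from Lemma \ref{lem:nec} in (a), and from dominated convergence in \eqref{loc} and \eqref{locH} in (b). For sufficiency we fix an arbitrarily large $\nu_0$ and approximate $f$ by solutions with $\nu_{ij}\ge\nu_0$. In (a), Lemma \ref{lem:fluid} shows that \eqref{budget} holds with $\nu_0$ fixed. The proof of Theorem \ref{thm:main} therefore applies.

In (b), we take $g=g_\delta$ from the last assertion of Lemma \ref{lem:smooth}, with $k=3$. There are no fast particles, so $\|g\|\le C$, and
\begin{equation}\label{close}
\int\jv\,|h(g)-h(f^\delta)|\,d\xi\le C\delta .
\end{equation}
Here and below, $C$ is independent of $\delta$, $\nu_0$ and $T$. We need to apply Lemma \ref{lem:osc} with bounded $V$ and $\eta$.

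Let $d=(h(f))^\delta-h(f^\delta)\ge0$. We claim that there is $V_0\ge1$, depending only on the masses and the bounds for $f$, such that
\begin{equation}\label{speed}
\int|v|\,d\,d\xi\le V_0\int d\,d\xi .
\end{equation}
Fix $(t,x)$ and write the mollification as an expectation $\mathbb E$. Let $U=\int af\,d\xi$, and let $\bar M$ be the Maxwellian with moments $\mathbb EU$. Both $U$ and $\mathbb EU$ lie in a fixed compact convex set of states with positive densities and temperature. Put $h(z|y)=z\ln(z/y)-z+y$. Then
\[
\frac{(z-y)^2}{2\max(y,z)}\le h(z|y)\le\tfrac12\max(y,z)\ln^2(z/y).
\]
Since $d=\mathbb E\,h(f|f^\delta)\le\mathbb E\,h(f|\bar M)$, it follows that
\[
d\le Ce^{-c|v|^2}\,\mathbb E|U-\mathbb EU|^2,\qquad\int d\,d\xi\ge c\,\mathbb E\int\frac{(f-f^\delta)^2}\omega\,d\xi\ge c\,\mathbb E|U-\mathbb EU|^2 .
\]
This proves \eqref{speed}. Now define
\[
\eta_0=\int\big((h(f))^\delta-h(g)\big)d\xi+\sqrt\delta,\qquad J_0=\int v\,\big((h(f))^\delta-h(g)\big)d\xi .
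\]
For small $\delta$, \eqref{close} and \eqref{speed} give $0<\eta_0\le C$ and $|J_0|\le V_0\eta_0$. By Lemma \ref{lem:fluid}, $\int\eta_0\,dx\to0$ in $L^1(0,T)$ and at $t=0$. Mollifying \eqref{locH} yields
\[
\Sigma(g)+\partial_t\eta_0+\nabla_x\cdot J_0\le\mathcal D(g).
\]
Take $V=4V_0$. By Lemma \ref{lem:fluid} we have $g\ge c$ on $\Omega_V$, and we can take $K\le C$. Let $\kappa=3NK\nu_0$ and $X=\mathcal D(g)+\kappa\eta_0+\delta$, and set
\[
(\eta_1,J_1)(t,x)=\frac3{4\pi}\int_t^T\int_{|z|<1}(1,z)\,e^{\kappa(s-t)}X(s,x+(s-t)z)\,dz\,ds .
\]
Then $|J_1|\le\eta_1$ and $\partial_t\eta_1+\nabla_x\cdot J_1+\kappa\eta_1=-X$. Splitting the integral at $s-t=\varepsilon\le1$ gives
\[
\sup\eta_1\le Ce^{\kappa T}\big(\varepsilon\sup X+\varepsilon^{-3}\|X\|_{L^1}\big).
\]
As $\delta\to0$, $X$ stays bounded and tends to zero in $L^1$. Hence $\sup\eta_1\to0$.

We apply Lemma \ref{lem:osc} with $\eta=\eta_0+\eta_1$ and $J=J_0+J_1$. It gives $\Sigma(g_r)\le-\delta+o(1)$ and $\|g_r\|\le C$. By \eqref{osc2} and \eqref{osc3}, these subsolutions converge to $f$ in the entropic sense as $r\to0$ and then $\delta\to0$. Theorem \ref{thm:real} completes the proof.
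\end{proof}

Part (b) requires no regularity or smallness. It covers shocks of any strength, as well as the bounded, vacuum-free entropy solutions produced by convex integration.

\section{The autonomous case}\label{sec6}

So far the frequencies depend on $(t,x)$ and on the flow to be approximated. We now remove both dependences. Let $u_1$ be the mean velocity of species $1$, and let
\[
y[f]=\int(v-u_1)^{\otimes4}f_1\,dv\in\R^{15}
\]
be its central moments of order four. The idea is to record time and position in $y$.

\begin{lem}\label{lem:label}
Let $f$ be one of the solutions constructed in Theorem \ref{thm:real}. For large $W$ there are regular solutions $f^W$, with the same frequencies, such that $y[f^W]:[0,T]\times\T^3\to\R^{15}$ is a smooth embedding. As $W\to\infty$, $\min|y[f^W]|\to\infty$, and $f^W(t)\to f(t)$ in $\mathcal X$ uniformly in $t$.
\end{lem}

\begin{proof}
Let $w_0=(1,1,1)$ and $z_0=1$. For $\{j,k,l\}=\{1,2,3\}$ with $k<l$, let
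\[
w_{2j-1}=e_k+e_l,\quad w_{2j}=e_k-e_l,\quad z_{2j-1}=2+\cos2\pi x_j,\quad z_{2j}=2+\sin2\pi x_j .
\]
The seven tensors $w_p^{\otimes4}$ are linearly independent, and $z_p$ is constant in the direction $w_p$. Let $\phi$ be a smooth radial probability density, with support so small that $c(t)=\int\cos(2\pi tv_1)\phi\,dv>0$ on $[0,T]$. On species $1$, let $\beta$ solve
\[
D\beta=-\sum_j\nu_{1j}\,\beta,\qquad\beta(0)=W^{-7/2}\sum_{p=0}^6z_p(x)\,\phi(v-Ww_p).
\]
By \eqref{freq} and Lemma \ref{lem:dec}(ii), $\sum_j\nu_{1j}=\sigma(t)+O(e^{-c|v|^2})$ together with its derivatives, where $\sigma>0$. Also $z_p(x-tv)=z_p(x-t(v-Ww_p))$. The explicit solution thus shows that $\beta$ and its first derivatives in $(t,x)$ are $O(W^{-7/2})$. Its moments of order $k$ are $O(W^{k-7/2})$ in $C^1$.

We look for $f^W=f'+\beta$ with $f'(0)=f(0)$. Then $f'$ must solve the equation for $f$, except that $z$ in \eqref{ift} is shifted by a smooth function which is $O(W^{-3/2})$ in $C^1$. The iteration and the difference quotients in the proof of Theorem \ref{thm:real} give a smooth solution with $\|f'-f\|\to0$ and $\|\nabla_xf'\|\le C$. The equation gives $|\partial_tf'|\le C\jv\omega$. Hence $f^W\to f$ in $\mathcal X$, and the moments of $f'$ and the mean velocity $u_1$ of $f^W$ are bounded in $C^1$. Consequently
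\[
W^{-1/2}y[f^W]\to e^{-\int_0^t\sigma}\Big(w_0^{\otimes4}+\sum_{p=1}^6\big(2+c(t)(z_p(x)-2)\big)w_p^{\otimes4}\Big)\qquad\text{in }C^1 .
\]
The limit is an embedding: the first coefficient has a negative derivative and determines $t$, and the others then embed $\T^3$. Embeddings of a compact manifold form an open set in $C^1$.
\end{proof}

\begin{thm}\label{thm:auto}
Let $Y>0$. There are smooth functions $\Phi_{ij}(w,y)\ge1$ on $\R^3\times\R^{15}$, bounded for bounded $y$ and equal to $1$ for $|y|\le Y$, with the following property. Every strongly admissible fluid flow is an entropic limit of regular solutions of \eqref{BGK} with
\begin{equation}\label{law}
\nu_{ij}=\frac1\varepsilon\,\Phi_{ij}\big(v-u_1,\,y[f]\big),
\end{equation}
along a sequence $\varepsilon\to0$.
\end{thm}

\begin{proof}
For each rational $T>0$, consider the strongly admissible fluid flows with $T_*>T$. Entropic convergence on $[0,T]$ is the convergence of $(f,H(f),f(0),H(f(0)))$ in a separable Banach space, so these flows have a countable dense subset. List the members of all these subsets, with their times, in a sequence $(f_{(n)},T_n)$ in which each occurs infinitely often.

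By Theorem \ref{thm:hydro}(a) and Lemma \ref{lem:label}, we can choose inductively regular solutions $f^n$ on $[0,T_n]$, within distance $1/n$ of $f_{(n)}$ and with $\nu^n_{ij}\ge2n$. We can require that $y[f^n]$ is an embedding into a shell $\{Y_n<|y|<Y_{n+1}\}$, where $Y_1=Y$ and $Y_n\to\infty$. On its image define
\[
\Phi_{ij}\big(w,\,y[f^n](t,x)\big)=\frac1n\,\nu^n_{ij}\big(t,x,w+u_1^n(t,x)\big)\ge2 .
\]
The right-hand side and each of its derivatives are bounded. So $\Phi_{ij}$ extends smoothly, uniformly in $w$, to a neighbourhood of the image inside the shell on which it remains at least $1$. We join it to the constant $1$ by a cutoff in $y$. The shells are disjoint and locally finite, so this defines $\Phi_{ij}$ everywhere. By construction, $f^n$ solves the model \eqref{law} with $\varepsilon=1/n$. Every strongly admissible fluid flow is the entropic limit of a subsequence.
\end{proof}

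The model \eqref{law} is local in $x$ and invariant under translations and Galilean boosts. It satisfies the conservation laws and the H-Theorem. It coincides with the constant-frequency model as long as the fourth moments stay below the arbitrary threshold $Y$.

\begin{corollary}[Failure of the Euler limit]
Let $M$ be the local Maxwellian of a smooth solution of the Euler system on $[0,T]\times\T^3$, with positive densities and temperature. Assume that the initial temperature $\theta_0$ is not constant. Then there are $\varepsilon_n\to0$ and regular solutions $f^n$ of the model \eqref{law} such that
\[
\iint\Big(f^n\ln\frac{f^n}M-f^n+M\Big)\Big|_{t=0}\,d\xi dx\to0,
\]
while $f^n$ converges entropically on $[0,T)$ to a smooth local Maxwellian which does not solve the Euler system.
\end{corollary}

\begin{proof}
Let $\varphi=1/\theta_0-\int(1/\theta_0)\,dx$. Then $\int\varphi\,dx=0$ and $\int\varphi/\theta_0\,dx>0$. Let $\chi(t)\ge0$ be a nonzero test function supported in a short interval on which $\int\varphi/\theta\,dx>0$. Add the source $\kappa\chi(t)\varphi(x)$ to the energy equation. The Euler system is symmetrizable hyperbolic. By continuous dependence for such systems \cite{Kato}, for small $\kappa>0$ the new system has a smooth solution $M'$ on $[0,T]$ with $M'(0)=M(0)$, and its temperature $\theta'$ is uniformly close to $\theta$. Its total energy is constant, and
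\[
\frac d{dt}H(M')=-\kappa\chi(t)\int\frac\varphi{\theta'}\,dx\le0 .
\]
So $M'$ is strongly admissible, and Theorem \ref{thm:auto} applies to it. The initial relative entropy equals $H(f^n)-H(M)-\iint(f^n-M)\ln M\,d\xi dx$ at $t=0$. It tends to zero because $|\ln M|\le C\jv^2$.
\end{proof}

\section*{Conclusion}

The freedom in the collision frequencies of the BGK model is as large as the conservation laws and the H-Theorem allow. The Maxwellian form of the targets is no obstacle to reproducing the nonlinear Boltzmann dynamics. For the same reason, the family of models excludes no bounded, vacuum-free entropy solution of the Euler system, and it contains an autonomous member for which the Euler limit fails.

The frequencies constructed here oscillate rapidly and have no uniform upper bound, and the initial data are approximated rather than kept fixed. The results therefore do not decide the Euler limit for the constant-frequency model or for the Boltzmann equation. They show that a proof for the BGK model must use more about the frequencies than a lower bound. It remains open how the best achievable error depends on an upper bound for the frequencies.

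\end{document}
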